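# An asymptotically exact multi-cloud model for atom interferometers with Thomas–Fermi condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an error bound for an ordinary-differential-equation model of a Bose–Einstein condensate that is repeatedly split by laser pulses. The model approximates the 3D rotating-frame Gross–Pitaevskii equation (GPE) by a sum of Thomas–Fermi clouds, each with its own center, deformation matrix and phase. The external potential may be time dependent and anharmonic, and the clouds may pass through one another. Let $\varepsilon$ be the small Thomas–Fermi parameter and $v$ the scaled kick velocity. If $v$ exceeds a fixed power of $1/\varepsilon$, the model converges to the GPE solution in norm, including the relative phases of the clouds. A model with one Gaussian per cloud cannot do so. As an example we derive the fringe pattern for a microgravity measurement of Newton's constant. The exponents in the bound are explicit but not optimized.

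## I. Introduction

Atom interferometers (AIs) measure accelerations, rotations and gravitational fields through the phase difference between separated matter waves. When the source is a Bose–Einstein condensate, laser pulses divide the gas into clouds that follow different paths and are finally overlapped. In microgravity these paths can be far longer than the size of a cloud. Solving the 3D GPE over the whole region is then impractical, and designs are evaluated with a few parameters per cloud.

Ashwood *et al.* [1] derived such a model by writing the solution of the rotating-frame GPE as a sum of $N_c$ Gaussians. It was later applied to a Sagnac interferometer [2]. The Gaussians have fixed axes and no independent phases, rapidly oscillating terms are dropped by assumption, and there is no error estimate. Other models use the scaling solution of Refs. [3], extended to rotating traps [4], split condensates [5,6] and general interaction strengths [5–7]. To our knowledge, none has been proved to approximate the GPE through an AI sequence.

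Rigorous superposition principles for crossing wave packets are known when the nonlinearity is at most critical in the semiclassical scaling [8], and for fixed solitons at high speed [9]. The Thomas–Fermi (TF) regime is supercritical. In that regime Carles [10] proved superposition for smooth packets with *disjoint supports* over a short time. An AI violates disjointness at its first pulse. The difficulty is that the usual stability estimate amplifies errors by a factor like $e^{Ct/\varepsilon}$, so it could justify neglecting collisions only at exponentially large speeds.

This paper proves superposition for TF clouds that overlap and cross, at a speed that is only *polynomial* in $1/\varepsilon$. The single-cloud equations of motion are those of Refs. [3,4]. The new result is the error bound for a complete multi-cloud sequence. It rests on an exact splitting of the GPE in which the term responsible for exponential growth is removed from the equation for the error.

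Section II introduces the scaled units, the pulses and the model wave function. Section III gives the equations of motion and the error bound. Section IV applies them to a measurement of $G$, and Sec. V is a summary. The estimates are proved in the appendices.

## II. The GPE and the Model Wave Function

### A. Scaled units

Consider $N$ atoms of mass $M$ and scattering length $a_s>0$. Initially they occupy the positive ground state of a nonrotating harmonic trap with geometric mean frequency $\omega_0$. With $a_{\rm ho}=(\hbar/M\omega_0)^{1/2}$, we take the TF radius $L_0=a_{\rm ho}(15Na_s/a_{\rm ho})^{1/5}$ as the unit of length. The units of time and energy are $1/\omega_0$ and $M\omega_0^2L_0^2$.

We scale the wave function so that $|\psi|^2$ is the mean-field energy. In a frame rotating with angular velocity $\Omega(t)$, the GPE is

$$
i\varepsilon\partial_t\psi=H\psi+|\psi|^2\psi+i\varepsilon\,\Omega\cdot(x\times\nabla)\psi,\qquad H=-\tfrac12\varepsilon^2\nabla^2+V(t,x), \tag{1}
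$$

where $\varepsilon=(15Na_s/a_{\rm ho})^{-2/5}$. The initial trap is $\frac12x\cdot A_0x$ with $\det A_0=1$. We write $\kappa=1/\varepsilon$, denote the $L^2$ norm by $\|\cdot\|$, and set

$$
h(y)=\tfrac12(1-|y|^2),\qquad \rho=\max(h,0).
$$

In these units $\|\psi(0)\|^2=\int\rho=4\pi/15$.

### B. Laser pulses

At finitely many times in $[0,T]$, the wave function is replaced by $P\psi$, where $P$ is a finite sum

$$
P=\sum_\ell e^{ik_\ell\cdot x/\varepsilon}\,c_\ell(-i\varepsilon\nabla/v). \tag{2}
$$

The number $v$ sets the scale of the kicks $k_\ell$. Constant $c_\ell$ give the splitting rule of Ref. [1]. Momentum-dependent $c_\ell$ describe Bragg mirrors, beam splitters and the selection of an output port.

### C. The $N_c$-cloud wave function

Cloud $j$ has an amplitude $a_j$, center $q_j$, momentum $p_j$, phase $S_j$ and $3\times3$ deformation matrix $\Lambda_j$. The model is $\Psi=\sum_{j=1}^{N_c}\Psi_j$, with

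$$
\begin{aligned}
\Psi_j&=\frac{a_j}{\sqrt{\det\Lambda_j}}\,\sqrt{\rho(y_j)}\;e^{i\Theta_j/\varepsilon},\qquad y_j=\Lambda_j^{-1}(x-q_j),\\
\Theta_j&=S_j+p_j\cdot(x-q_j)+\tfrac12(x-q_j)\cdot B_j(x-q_j).
\end{aligned}\tag{3}
$$

## III. The Equations of Motion and Their Accuracy

### A. Equations of motion

Let $\mathcal D=d/dt+\Omega\times$ act on vectors and on the columns of matrices, and put $b_j=|a_j|^2/\det\Lambda_j$. Between pulses $a_j$ is constant and

$$
\begin{aligned}
\mathcal Dq_j&=p_j, & \mathcal Dp_j&=-\nabla V(t,q_j),\\
\mathcal D^2\Lambda_j&=-V''(t,q_j)\Lambda_j+b_j\Lambda_j^{-T}, & B_j&=(\mathcal D\Lambda_j)\Lambda_j^{-1},\\
\dot S_j&=\tfrac12|p_j|^2-V(t,q_j)-\tfrac12b_j .
\end{aligned}\tag{4}
$$

Here $V''$ is the Hessian. Initially there is one cloud, with $a=1$, $q=p=0$, $S=0$, $\Lambda=A_0^{-1/2}$ and $\mathcal D\Lambda=0$.

A pulse replaces cloud $j$ by one daughter for each $\ell$. The daughter inherits $q_j$, $\Lambda_j$ and $\mathcal D\Lambda_j$, and has

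$$
a=a_j\,c_\ell(p_j/v),\qquad p=p_j+k_\ell,\qquad S=S_j+k_\ell\cdot q_j. \tag{5}
$$

Daughters with $a=0$ are discarded.

### B. The error bound

We make three assumptions.

1. $V$ is real and smooth in $x$. It, its derivatives and $\Omega$ are piecewise continuous in $t$. Each spatial derivative of $V$ of order two or more is bounded uniformly in $\varepsilon$ and $v$, and the third derivatives are at most $C_0\varepsilon^2$.
2. Each $c_\ell$ is smooth with bounded derivatives, $|c_\ell|+|\nabla c_\ell|\le C_0$, and $|k_\ell|\le C_0v$.
3. At the start of each period of evolution between pulses, $|a_j|\ge1/C_0$ and $|q_j-q_k|+|p_j-p_k|\ge v/C_0$ for $j\ne k$.

For the speeds considered below, assumption 1 holds for any $V=v^2\mathcal V(t,x/v)$ whose profile $\mathcal V$ has bounded derivatives of order two and higher. The potential may therefore be strongly anharmonic on the scale of the paths.

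Assumption 3 requires separation in phase space only. It allows clouds to coincide in position, and it allows geometries that are phase matched for four-wave mixing. It is not imposed after a final pulse at $t=T$, so that pulse may recombine the arms.

**Theorem.** *Under assumptions 1–3 there are $\varepsilon_0>0$ and $C$ such that, for $\varepsilon\le\varepsilon_0$ and every $v\ge\varepsilon^{-90}$,*

$$
\sup_{0\le t\le T}\|\psi(t)-\Psi(t)\|\le C\,\varepsilon^{1/30}\,[\ln(1/\varepsilon)]^{C}. \tag{6}
$$

*The constants depend only on $T$, $A_0$, the numbers of pulses and kicks, and the bounds in the assumptions.*

Individual phases in Eq. (3) are of order $v^2/\varepsilon$, and Eq. (6) holds with no phase adjusted. It therefore controls port populations and, in $L^1$, the interference pattern.

Below, $X\lesssim Y$ means $X\le C(\ln\kappa)^C\,Y$, with $C$ as in the theorem.

### C. Splitting the GPE into clouds

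By Appendix A we may take $\Omega=0$. Set $R=\kappa^9$. Let $\chi_j$ be a smooth cutoff equal to $1$ for $|x-q_j|\le R$ and to $0$ for $|x-q_j|\ge2R$. We write $\psi=u+r$ with $u=\sum_j\psi_j$, where

$$
i\varepsilon\partial_t\psi_j=H\psi_j+|\psi_j|^2\psi_j+\varepsilon F_j,\qquad F_j=\kappa\,\chi_j\psi_j^2\,\bar r, \tag{7}
$$

$$
i\varepsilon\partial_tr=Hr+2|u|^2r+Q\bar r+E+I. \tag{8}
$$

The remaining terms are

$$
Q=u^2-\sum_j\chi_j\psi_j^2,\qquad E=2|r|^2u+r^2\bar u+|r|^2r,\qquad I=|u|^2u-\sum_j|\psi_j|^2\psi_j .
$$

These equations sum exactly to the GPE. Initially $r=0$. At a pulse the daughters are $c_\ell(p_j/v)e^{ik_\ell\cdot x/\varepsilon}\psi_j$, and $r$ receives the rest of $P\psi$.

The term $\psi_j^2\bar r$ is the one that can amplify $r$ exponentially, and its main part has been moved into Eq. (7). In Eq. (8) the only large coefficient of $r$ is the real potential $2|u|^2$, which preserves the norm. The price is the force $F_j$ on the clouds, which we show is harmless.

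Define the envelope $\varphi$ of a cloud by replacing $\sqrt\rho$ with $\varphi$ in Eq. (3). A daughter has the same envelope as its parent. Following any cloud back through its ancestors thus gives one continuous function $\varphi(t,y)$. With $n=|\varphi|^2$ and $A=\Lambda^{-1}\Lambda^{-T}$, it obeys

$$
i\varepsilon\partial_t\varphi=-\tfrac12\varepsilon^2\nabla\cdot A\nabla\varphi+b(n-h)\varphi+W\varphi+\varepsilon F. \tag{9}
$$

Here $W$ is the remainder of the second-order Taylor expansion of $V$ about $q_j$, and $F$ is $F_j$ transformed in the same way as $\psi_j$. We use the nonnegative modulated energy (compare Ref. [11])

$$
e=\tfrac12\varepsilon^2\!\int\nabla\bar\varphi\cdot A\nabla\varphi+b\int\Big[\tfrac12(n-\rho)^2+(\rho-h)n\Big]. \tag{10}
$$

**Proposition 1.** *Under the hypotheses of the theorem, Eqs. (7) and (8) have a solution on $[0,T]$ with $\|r\|\lesssim\kappa^3v^{-2/3}$. Every envelope satisfies $e\lesssim\varepsilon^2$ and $\int_0^T\|F\|\,dt\lesssim\varepsilon^{10}$.*

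**Proposition 2.** *An envelope with these two properties satisfies $\|\varphi(t)-\sqrt\rho\|\lesssim\varepsilon^{1/30}$ on $[0,T]$.*

These are proved in Appendices B and C. Since

$$
\|\psi-\Psi\|\le\|r\|+\sum_j|a_j|\,\|\varphi_j-\sqrt\rho\|,
$$

they prove the theorem.

### D. Comparison with Gaussian clouds

The moduli of Gaussian wave packets, together with zero, form a closed subset of $L^2$. Indeed, normalized Gaussians whose centers or covariances degenerate tend weakly to zero. This set is invariant under affine changes of variable and does not contain $\sqrt\rho$.

Every Gaussian therefore differs from $\Psi_j$ by at least a fixed fraction of $\|\Psi_j\|$. By Proposition 2, the same is true of the actual cloud $\psi_j$ for small $\varepsilon$. No choice of equations of motion makes Gaussian clouds converge in this limit.

## IV. AI Measurement of $G$ in Microgravity

Consider a 3D version of the sequence in Ref. [1], with $A_0=1$. The pulse $(e^{ivx_1/\varepsilon}+e^{-ivx_1/\varepsilon})/\sqrt2$ acts at $t=0$. The trap is on ($\omega=1$) for a time $\pi/2$, off ($\omega=0$) for a time $T_W$, and on again for $\pi/2$. The pulse is then repeated and the two slow clouds are selected.

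A weak source potential $V_s=\delta v^2\mathcal V(x/v)$ acts for $t>0$, with $\delta=O(\varepsilon/v)$. This is the strength at which a bounded number of fringes fits across the cloud. For $\delta=0$ the paths are $q_\pm^0=\pm v f(t)\hat x_1$, where $f$ equals $\sin t$, $1$ and $\sin(T-t)$ in the three stages. Both clouds then have $\Lambda=\lambda(t)\mathbb 1$, with

$$
\ddot\lambda+\omega^2\lambda=\tfrac12\lambda^{-4},\qquad \lambda(0)=1,\qquad\dot\lambda(0)=0 .
$$

Assumptions 1–3 hold. Let $\beta=\dot\lambda(T)/\lambda(T)$, and let $\xi$ solve $\ddot\xi+\omega^2\xi=0$ with $\xi(T)=1$ and $\dot\xi(T)=\beta$.

The source shifts each path by $\Delta q=O(\varepsilon)$ and each $\Lambda$ by $O(\delta)$. The first-order variation of Eqs. (4) (compare Ref. [12]) gives, at $t=T$,

$$
\Delta S=p^0\cdot\Delta q-\int_0^T V_s(q^0)\,dt,\qquad \Delta p-\beta\,\Delta q=-\int_0^T\xi\,\nabla V_s(q^0)\,dt .
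$$

The final kick $-p^0$ cancels the term $p^0\cdot\Delta q$ in $\Theta$. The omitted terms change the phase by $O(\kappa\delta^2v^2+\kappa\delta)=O(\varepsilon)$.

By the theorem, the density in the slow port is $\lambda^{-3}\rho(x/\lambda)\cos^2(\vartheta/2)$, with $L^1$ error $\lesssim\varepsilon^{1/30}$. The phase is

$$
\vartheta(x)=\kappa\int_0^T\Big[V_s(q)+\xi(t)\,x\cdot\nabla V_s(q)\Big]_{q=q_+^0}^{q=q_-^0}\,dt. \tag{11}
$$

Now replace $V_s$ on the axis by its quadratic expansion $-g_sx_1-\frac12\gamma x_1^2$. In physical units $g_s=GM_{SM}/x_{SM}^2$ and $\gamma=2GM_{SM}/x_{SM}^3$, for a source mass $M_{SM}$ at $x_{SM}$. Direct integration gives $\int f=T_W+2$ and $\int\xi f=-(T_W+\frac\pi2)(\beta+\frac12T_W)$. Hence

$$
\vartheta=\kappa v\Big[2g_s(T_W+2)-\gamma\,(T_W+\tfrac\pi2)(2\beta+T_W)\,x_1\Big]. \tag{12}
$$

The approximations $\beta\approx-T_W$ and $T_W\gg1$ reproduce the fringe wave number $\kappa v\gamma T_W^2$ of Ref. [1]. Equation (12) also contains the finite-time corrections and the effect of interactions, which enter through $\beta$. Its first term is the usual action phase, which a trial function without independent cloud phases omits.

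## V. Summary

We have shown that Eqs. (3)–(5) give an asymptotically exact description of a split TF condensate in three dimensions. The result covers rotating frames, general smooth potentials, and any fixed number of pulses and crossings. No oscillating term in the GPE is neglected by assumption.

The theorem is asymptotic. It concerns the mean-field equation, instantaneous pulses and a fixed total time. Laboratory parameters do not satisfy $v\ge\varepsilon^{-90}$, so Eq. (6) is not a numerical error budget. A crossing imprints a phase of order $1/(\varepsilon v)$, which suggests that the true threshold is $v\gg1/\varepsilon$. We have not proved this.

## Appendix A: Properties of the Model

### 1. The inertial frame

Let $O(t)$ be the rotation defined by $\dot Oz=O(\Omega\times z)$ and $O(0)=1$. Then $\psi(t,O^Tx)$ solves Eq. (1) with $\Omega=0$ and potential $V(t,O^Tx)$. Replacing $q,p,\Lambda$ by $Oq,Op,O\Lambda$ turns $\mathcal D$ into $d/dt$. Norms and assumptions 1–3 are preserved, so we set $\Omega=0$.

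### 2. Bounds on the parameters

The quantity $\frac12|\dot\Lambda|^2+\frac12|\Lambda|^2+b$ has derivative ${\rm tr}[\dot\Lambda^T(1-V'')\Lambda]$. It therefore stays bounded. Since $|a|\ge1/C_0$, it follows that $\Lambda^{\pm1}$, $b^{\pm1}$, $A^{\pm1}$, $B$ and their first time derivatives are bounded between pulses. At pulses $A$ is continuous and $b$ changes by a bounded factor. The matrix $\Lambda^T\dot\Lambda-\dot\Lambda^T\Lambda$ is conserved and initially zero, so $B$ is symmetric.

### 3. Duration of the crossings

For $z=q_j-q_k$ we have $|\ddot z|\le C|z|$. Gronwall's inequality and assumptions 2 and 3 then give $cv\le|z|+|\dot z|\le Cv$.

Divide time into a bounded number of intervals, on each of which $\dot z$ changes by at most $cv/4$. If $|z|\le cv/2$ somewhere in an interval, one fixed component of $z$ changes at a rate of at least $cv/4$ throughout that interval.

Thus $d(t)=\min_{j\ne k}|q_j-q_k|$ obeys, for all $s>0$,

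$$
|\{t:d\le s\}|\le\frac{Cs}{v},\qquad \int_{d>s}\frac{dt}{d^2}\le\frac{C}{vs},\qquad\int\frac{dt}{(1+d)^{2/3}}\le Cv^{-2/3}. \tag{A1}
$$

The last two bounds follow by integrating the first over level sets.

### 4. The envelope equation and energy

Equations (4) imply $\partial_t\Theta+\frac12|\nabla\Theta|^2+V=-bh(y)+W$. The coordinate $y$ is constant along the velocity field $\nabla\Theta$, and the factor $(\det\Lambda)^{-1/2}$ cancels the term containing $\nabla^2\Theta$. Substitution in Eq. (7) gives Eq. (9). By assumption 1,

$$
|W|+|\nabla W|\le C\varepsilon^2\quad(|y|\le2),\qquad |\nabla W|\le C|y|\quad(\text{all }y). \tag{A2}
$$

Put $\sigma=\kappa(n-\rho)$. If $e\lesssim\varepsilon^2$, then

$$
\|\nabla\varphi\|+\|\sigma\|\lesssim1,\qquad\int_{|y|>2}|y|^2n\lesssim\varepsilon^2,\qquad\int_{|y|>1}n\lesssim\varepsilon^{4/3}. \tag{A3}
$$

For the last bound, use Cauchy–Schwarz on the shell $1<|y|<1+s$ and the weight $\rho-h$ beyond it. This gives $\varepsilon s^{1/2}+\varepsilon^2/s$, and we take $s=\varepsilon^{2/3}$.

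The initial envelope $\varphi_0\ge0$ minimizes $e$ at fixed norm. Consider

$$
\eta=\rho\,(\rho+\varepsilon)^{-1/2}.
$$

This function is supported in the unit ball, with $|\eta^2-\rho|\le\varepsilon$ and $|\nabla\eta|\le(\rho+\varepsilon)^{-1/2}$. Normalizing it and using it as a trial function gives $e(0)\le C\varepsilon^2\ln\kappa$. Equation (A3) then gives $\|\varphi_0-\sqrt\rho\|^2\le\int|n_0-\rho|\lesssim\varepsilon$.

## Appendix B: Decoupling of the Clouds

### 1. Tools

Define

$$
Z_j^p=-i\varepsilon\nabla-p_j,\qquad Z_j=(x-q_j,\,Z_j^p),\qquad Y_j=-i\varepsilon\nabla-\nabla\Theta_j .
$$

Each component $Z$ of these operators obeys the product rule

$$
Z(f_1f_2\bar f_3)=(Zf_1)f_2\bar f_3+f_1(Zf_2)\bar f_3-f_1f_2\overline{Zf_3}.
$$

Both $|Z_j^pf|$ and $|Y_jf|$ dominate $\varepsilon|\nabla|f||$.

Applying $x-q_j$ to an equation $i\varepsilon\partial_tf=Hf+\cdots$ creates the extra source $i\varepsilon Z_j^pf$. Applying $Z_j^p$ creates $-i\varepsilon[\nabla V(x)-\nabla V(q_j)]f$. Since $Y_j=Z^p_j-B_j(x-q_j)$, applying $Z_j$ or $Y_j$ costs a source bounded pointwise by $C\varepsilon|Z_jf|$.

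For smooth potentials with bounded derivatives of order two and higher, the propagator of $H$ maps $L^1$ to $L^\infty$ with norm at most $C(\varepsilon|t-s|)^{-3/2}$. This holds for $|t-s|\le\tau$, with $C$ and $\tau$ depending only on those bounds [13]. The endpoint Strichartz theorem [14], applied on intervals of length $\tau$, then shows that a solution of $i\varepsilon\partial_tf=Hf+G_1+G_2$ obeys

$$
\|f\|_{L^2_tL^6}\le C\Big(\kappa^{1/2}\|f\|_{L^\infty_tL^2}+\kappa^{3/2}\|G_1\|_{L^1_tL^2}+\kappa^2\|G_2\|_{L^2_tL^{6/5}}\Big). \tag{B1}
$$

We also use the Gagliardo–Nirenberg inequalities

$$
\|f\|_\infty^2\le C\|f\|_6\|\nabla f\|_6,\qquad\|f\|_\infty\le C\|f\|^{1/4}\|\nabla f\|_6^{3/4}. \tag{B2}
$$

### 2. The bootstrap

The initial state is a Schwartz function, and pulses preserve this class. By standard local theory, the cubic system (7)–(8) has a smooth, rapidly decreasing solution. This solution continues as long as the squared sup norms of its components are integrable in time.

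Let $m=\sum_j\|\psi_j\|_\infty$, and set

$$
\alpha=\sum_j\big(\|Y_jF_j\|+(R+m)\|F_j\|\big),\qquad \nu=\|Q\|_\infty+m\|r\|_\infty+\|r\|_\infty^2 .
$$

We work on an interval $[0,t_*]$ on which

$$
\int\alpha\,dt\le\varepsilon,\qquad\kappa\int\nu\,dt\le1. \tag{B3}
$$

We will improve both bounds for small $\varepsilon$ and bound the sup norms. By continuity, the solution and Eq. (B3) then extend to $[0,T]$.

### 3. Bounds on the clouds

Differentiate Eq. (10) using Eq. (9). There are three contributions.

- The time dependence of $A$ and $b$ contributes at most $Ce$.
- The potential $W$ contributes $-\varepsilon\int\nabla W\cdot A\,{\rm Im}(\bar\varphi\nabla\varphi)$. By Eq. (A2), this is at most $C(\varepsilon^2\sqrt e+e)$.
- The force contributes at most
$$
C\varepsilon^2\|\nabla\varphi\|\|\nabla F\|+C\int\big(|n-\rho|+\rho-h\big)|\varphi||F|\le C\sqrt e\,\alpha .
$$
Here we used that $F$ is supported in $|y|\le CR$.

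Thus $d\sqrt e/dt\le C(\sqrt e+\varepsilon^2+\alpha)$. Pulses multiply $e$ by bounded factors. Hence $e\lesssim\varepsilon^2$, and

$$
\|Y_j\psi_j\|\lesssim\varepsilon,\qquad\|\psi_j\|_6\lesssim1,\qquad\|\psi_j\|+\|Z_j\psi_j\|\le C. \tag{B4}
$$

Apply Eq. (B1) to $Y_j\psi_j$. Take the cubic term as $G_2$. Its $L^{6/5}$ norm is at most $3\|\psi_j\|_6^2\|Y_j\psi_j\|\lesssim\varepsilon$. The other sources have $L_t^1L^2$ norm $O(\varepsilon)$. It follows that

$$
g(t):=1+\sum_j\big(\kappa\|Y_j\psi_j\|_6+\|\psi_j\|_6\big)\qquad\text{obeys}\qquad\|g\|_{L^2_t}\lesssim\kappa^2 .
$$

Now apply Eq. (B2) to $|\psi_j|$, and to $|\psi_j|$ multiplied by an exterior cutoff. Using $\|(x-q_j)\psi_j\|\le C$, we obtain

$$
m^2\lesssim g,\qquad\sup_{|x-q_j|\ge s}|\psi_j|\lesssim(1+s)^{-1/4}g^{3/4}. \tag{B5}
$$

### 4. Overlap terms

We have $Q=\sum_j(1-\chi_j)\psi_j^2+\sum_{j\ne k}\psi_j\psi_k$. Every point is at least $d/2$ from one of any two centers. Equations (B5) and (A1), with Hölder's inequality in time, give

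$$
\begin{aligned}
\int\|Q\|_\infty dt&\lesssim\int\Big[R^{-1/2}g^{3/2}+(1+d)^{-1/4}g^{5/4}\Big]dt\\
&\lesssim\kappa^3R^{-1/2}+\kappa^{5/2}v^{-1/4}\lesssim\kappa^{-3/2}.
\end{aligned}\tag{B6}
$$

Let $\Gamma=\sum|\psi_j\psi_k\psi_l|$, summed over triples whose indices are not all equal. Then $|I|\le\Gamma$. The $L^6$ bound gives $\|\Gamma\|\lesssim1$. Since $d\le|x-q_j|+|x-q_k|$ for $j\ne k$, Eq. (B4) also gives $\|\Gamma\|\le Cm^2/d$.

Use the first bound when $d\le v^{1/3}$ and the second otherwise. By Eq. (A1),

$$
\int\|\Gamma\|\,dt\lesssim\kappa^2v^{-2/3}. \tag{B7}
$$

### 5. Bounds on the remainder

Let $Z=Z_1$ refer to any one of the current clouds. Then $|Z\psi_j|\le|Z_j\psi_j|+Cv|\psi_j|$. The real potential $2|u|^2$ drops out of $L^2$ estimates. Equation (8) and the product rule therefore give

$$
\begin{aligned}
\tfrac d{dt}\|r\|&\le C\kappa\big(\nu\|r\|+\|\Gamma\|\big),\\
\tfrac d{dt}\|Zr\|&\le C(1+\kappa\nu)\|Zr\|+C\kappa\Big[(m^2+\nu)(1+v\|r\|)+v\|\Gamma\|\Big].
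\end{aligned}\tag{B8}
$$

In the second line, the terms in which $Z$ falls on $r$ have coefficient $O(\nu)$, apart from $2|u|^2Zr$. The other terms linear or quadratic in $r$ are bounded using

$$
\big\|\,|r|\,Z\psi_j\big\|\le C\big(\|r\|_\infty+vm\|r\|\big).
$$

Derivatives of $\chi_j$ contribute at most $Cm^2\|r\|$. Finally, $\|ZI\|\le C(m^2+v\|\Gamma\|)$.

At a pulse the new remainder is

$$
r^+=Pr+\sum_{j,\ell}e^{ik_\ell\cdot x/\varepsilon}\big[c_\ell(-i\varepsilon\nabla/v)-c_\ell(p_j/v)\big]\psi_j .
$$

Each bracket applied to $\psi_j$ has norm at most $C\|Z_j^p\psi_j\|/v\le C/v$. The multipliers $c_\ell$ commute with $Z^p_j$, and their commutators with $x$ are $O(\varepsilon/v)$. Kicks and changes of reference cloud shift $Z$ by $O(v)$. Hence

$$
\|r^+\|\le C(\|r\|+1/v),\qquad\|Zr^+\|\le C(\|Zr\|+v\|r\|+1).
$$

Combine these with Eqs. (B3), (B7), (B8) and $\int m^2dt\lesssim\kappa^2$. Gronwall's inequality yields

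$$
\|r\|\lesssim R_0:=\kappa^3v^{-2/3},\qquad\|Z_jr\|\lesssim R_1:=\kappa^6v^{1/3}\quad\text{for every }j. \tag{B9}
$$

Although $R_1$ is large, the product is small: $R_0R_1=\kappa^9v^{-1/3}\le\kappa^{-21}$.

Apply Eq. (B1) to $r$ and to $Zr$, with $G_2=2|u|^2r$ and $G_2=2|u|^2Zr$ respectively. The other sources are those estimated in Eq. (B8), and their $L^1_tL^2$ norms are $\lesssim\varepsilon R_0$ and $\lesssim\varepsilon R_1$. Thus $\|r\|_{L^2_tL^6}\lesssim\kappa^2R_0$ and $\|Zr\|_{L^2_tL^6}\lesssim\kappa^2R_1$. By Eq. (B2),

$$
\int\|r\|_\infty^2dt\lesssim\kappa^5R_0R_1\le\kappa^{-16}. \tag{B10}
$$

### 6. The remainder near a cloud

We now show that the large gradient of $r$ spends little time near any cloud. We use a Morawetz identity of the kind underlying local smoothing estimates [15]. Put

$$
w=(R^2+|x-q_j|^2)^{1/2},\qquad\mathcal M={\rm Re}\int\bar r\,\nabla w\cdot Z_j^pr .
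$$

Let $G_r$ be the right side of Eq. (8) without $Hr$. Integration by parts gives

$$
\begin{aligned}
\dot{\mathcal M}={}&\int\overline{Z_j^pr}\cdot w''Z_j^pr-\frac{\varepsilon^2}4\int|r|^2\nabla^4w-\int|r|^2\,\nabla w\cdot[\nabla V(x)-\nabla V(q_j)]\\
&+O\big(\kappa\|G_r\|(\|Z_jr\|+\|r\|)\big).
\end{aligned}
$$

The Hessian $w''$ is positive, and $w''\ge c/R$ for $|x-q_j|\le2R$. The quantity $\mathcal M$ and the second and third terms are $\lesssim R_0R_1$ in magnitude. Also $\kappa\int\|G_r\|dt\lesssim\kappa^3R_0$. Integrating over each period between pulses gives

$$
\int dt\int_{|x-q_j|\le2R}|Z_j^pr|^2\lesssim R\,\kappa^3R_0R_1\le\kappa^{-9}. \tag{B11}
$$

### 7. Closing the bootstrap

The product rule gives

$$
Y_jF_j=\kappa\chi_j\big(2\psi_j\bar r\,Y_j\psi_j-\psi_j^2\,\overline{Y_jr}\big)-i(\nabla\chi_j)\psi_j^2\bar r .
$$

On the support of $\chi_j$ we have $|Y_jr|\le|Z_j^pr|+CR|r|$. Hence

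$$
\alpha\lesssim\kappa\Big[\varepsilon m\|r\|_\infty+m^2\sum_j\|Z_j^pr\|_{L^2(|x-q_j|\le2R)}+(R+m)m^2\|r\|\Big].
$$

Equation (B5) gives $\|m\|_{L^4_t}\lesssim\kappa$. With Eqs. (B6) and (B9)–(B11), we find

$$
\int\alpha\,dt\lesssim\kappa^{-7}+\kappa^{-3/2}+\kappa^{-45},\qquad\kappa\int\nu\,dt\lesssim\kappa^{-1/2}+\kappa^{-6}+\kappa^{-15}.
$$

Both improve on Eq. (B3) for small $\varepsilon$, so all the estimates hold on $[0,T]$. Finally, Eq. (B3) gives $\int\|F_j\|dt\le\varepsilon/R=\varepsilon^{10}$. This proves Proposition 1. ∎

## Appendix C: The Phase of a Cloud

The energy bound controls the density of an envelope but not its phase. The phase is driven by $\sigma$, so we show that $\sigma$ is small when averaged against smooth functions. To do so we test against polynomial solutions of the sound-wave equations. We make no attempt to obtain the best single-cloud rate.

### 1. Polynomials on the ball

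Let $\mathbb B$ be the unit ball and $K=\lceil\kappa^{1/15}\rceil$. Norms of polynomials are taken on $\mathbb B$.

A real polynomial $f$ of degree at most $K$ obeys $\|\nabla f\|_\infty\le K^2\|f\|_\infty$ [16]. Consequently $|f|\ge\frac12\|f\|_\infty$ on some ball of radius $cK^{-2}$ on which $h\ge cK^{-2}$. This gives

$$
\|f\|_\infty\le CK^3\|f\|,\qquad\|f\|_\infty\le CK^4\|\sqrt h\,f\|. \tag{C1}
$$

Chebyshev's inequality along diameters shows that $|f|\le C\|f\|_\infty$ for $|y|\le1+K^{-2}$. Choose a cutoff $\zeta$ supported in this larger ball, equal to $1$ on $\mathbb B$, whose derivatives of order $k$ are $O(K^{2k})$.

We use two further known facts.

- Every $f\in H^1(\mathbb B)$ lies within $C\|f\|_{H^1}/K$, in $L^2$, of a polynomial of degree at most $K$. This follows from Ref. [17] after extension to a cube.
- The operator $-\nabla\cdot h\nabla$ is symmetric on $L^2(\mathbb B)$ and preserves polynomials of degree at most $K$. Its eigenvalues are $2n_r^2+2n_rl+3n_r+l$ for integers $n_r,l\ge0$ [18]. It is therefore at least $1$ on polynomials with zero mean.

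### 2. Hydrodynamic identities

With $J={\rm Im}(\bar\varphi\nabla\varphi)$, Eq. (9) gives

$$
\partial_t\sigma=-\nabla\cdot AJ+2\kappa\,{\rm Im}(\bar\varphi F). \tag{C2}
$$

For a fixed polynomial vector field $X$ of degree at most $K$, put $\Xi=\zeta X$. Equation (9) also gives

$$
\begin{aligned}
\frac d{dt}\int\Xi\cdot J={}&-\kappa\int n\,\Xi\cdot\nabla[b(n-h)+W]+\varepsilon\int\partial_k\Xi_i\,A_{kl}\,{\rm Re}(\partial_l\bar\varphi\,\partial_i\varphi)\\
&+\frac\varepsilon4\int\nabla(\nabla\cdot\Xi)\cdot A\nabla n+O\big(\|\Xi\|_{C^1}\|\varphi\|_{H^1}\|F\|\big).
\end{aligned}
$$

In the first term we use

$$
\kappa n\nabla(n-h)=\rho\nabla\sigma+\tfrac12\varepsilon\nabla(\sigma^2)+\kappa n\nabla(\rho-h).
$$

The last piece is supported outside $\mathbb B$, where $\int|\sigma|=\kappa\int n\lesssim\varepsilon^{1/3}$. Integrate the other two pieces by parts. Equations (A2) and (A3), together with $\varepsilon K^4\le\varepsilon^{1/3}$, give

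$$
\Big|\frac d{dt}\int\zeta X\cdot J-b\int_{\mathbb B}\sigma\,\nabla\cdot(hX)\Big|\lesssim\big(\varepsilon^{1/3}+K^2\|F\|\big)\|X\|_\infty. \tag{C3}
$$

### 3. The initial state

Up to a constant phase rotation, $\varphi_0$ is a stationary solution of Eq. (9) with $A=A_0$, $b=1$ and $W=F=0$. It has $J=0$, so Eq. (C3) bounds $\int_{\mathbb B}\sigma_0\nabla\cdot(hX)$.

By the spectral fact above, any polynomial $\theta$ of degree at most $K$ equals its mean plus $\nabla\cdot(hX)$, where $X$ is a polynomial gradient with $\|\sqrt hX\|\le\|\theta\|$. Moreover $\int\sigma_0=0$ over all space, so $|\int_{\mathbb B}\sigma_0|\lesssim\varepsilon^{1/3}$. With Eq. (C1) we obtain

$$
\Big|\int_{\mathbb B}\sigma_0\theta\Big|\lesssim\varepsilon^{1/3}K^4\|\theta\|. \tag{C4}
$$

### 4. Propagation

Fix a time $t_1$ and a real polynomial $f$ of degree at most $K$ with $\|f\|=1$. Solve backward in time

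$$
\partial_t\theta=-b\,\nabla\cdot(hX),\qquad\partial_tX=-A\nabla\theta,\qquad\theta(t_1)=f,\quad X(t_1)=0 .
$$

This system closes on polynomials with $\deg\theta\le K$ and $\deg X\le K-1$.

Consider $\int_{\mathbb B}(\theta^2/b+hX\cdot A^{-1}X)$. Since $h$ vanishes on the boundary, this quantity changes only through the time dependence of $A$ and $b$. It therefore stays bounded. By Eq. (C1), $\|\theta\|_\infty\le CK^3$ and $\|X\|_\infty\le CK^4$.

Now differentiate $\Pi=\int\zeta(\theta\sigma+X\cdot J)$ using Eqs. (C2) and (C3). The leading terms cancel. Besides the error in Eq. (C3), three terms remain.

- The term $-b\int_{|y|>1}\zeta\sigma\,\nabla\cdot(hX)$ is $\lesssim\varepsilon^{1/3}K^4$ in magnitude, because $|h|\le CK^{-2}$ there.
- The term $\int\theta\,\nabla\zeta\cdot AJ$ is $\lesssim\varepsilon^{2/3}K^5$ in magnitude, by Eq. (A3).
- The force contributes $O(\kappa K^3\|F\|)$.

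Thus $|\Pi(t_1)-\Pi(0)|\lesssim\varepsilon^{1/3}K^4\lesssim\varepsilon^{1/15}$. At both end times, the part of $\int\zeta\theta\sigma$ outside $\mathbb B$ is $\lesssim\varepsilon^{1/3}K^3$. Using $J(0)=0$, $X(t_1)=0$ and Eq. (C4), we find $|\int_{\mathbb B}\sigma(t_1)f|\lesssim\varepsilon^{1/15}$.

Polynomial approximation and $\|\sigma\|\lesssim1$ extend this to every $f\in H^1(\mathbb B)$:

$$
\Big|\int_{\mathbb B}\sigma(t)f\Big|\lesssim\varepsilon^{1/15}\|f\|_{H^1}. \tag{C5}
$$

### 5. The overlap with the Thomas–Fermi profile

The function $\eta$ of Appendix A satisfies $\|\nabla\eta\|\lesssim1$ and

$$
\int n|\nabla\eta|^2\le\int_{\mathbb B}\frac{\rho+\varepsilon|\sigma|}{\rho+\varepsilon}\lesssim1 .
$$

Hence $\|\eta\varphi\|_{H^1}\lesssim1$. From Eq. (9),

$$
\frac d{dt}\int\eta\varphi=-\frac{i\varepsilon}2\int\nabla\eta\cdot A\nabla\varphi-ib\int\sigma\eta\varphi-i\kappa\int W\eta\varphi-i\int\eta F .
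$$

Equations (A2), (A3) and (C5) show that $\int\eta\varphi$ changes by an amount $\lesssim\varepsilon^{1/15}$ over $[0,T]$.

The norm $\|\varphi\|$ changes by at most $\int\|F\|dt\lesssim\varepsilon^{10}$. Both $\|\eta-\sqrt\rho\|$ and $\|\varphi_0-\sqrt\rho\|$ are $\lesssim\varepsilon^{1/2}$. Therefore

$$
\|\varphi(t)-\sqrt\rho\|^2=\|\varphi(t)\|^2+\int\rho-2\,{\rm Re}\int\sqrt\rho\,\varphi(t)\lesssim\varepsilon^{1/15}.
$$

This proves Proposition 2. ∎
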